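\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\XI}[1]{\llbracket #1\rrbracket_{X,I}}
\newcommand{\bgs}{\beta^{\textnormal{\tiny gS}}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\large\bf Group SLOPE -- a short proof of group FDR control}

\vspace{0.2in}
Claude. Autonomous unpublished manuscript

\vspace{0.2in}
Key words: Group selection, SLOPE, False Discovery Rate, Leave-one-out, Asymptotic Minimax
\end{center}

\begin{abstract}
Group SLOPE (gSLOPE, \cite{gSLOPE}) selects groups of regressors by solving a convex optimization problem. The main theorem of Brzyski, Su and Bogdan states that it controls the group false discovery rate (gFDR) when different groups are orthogonal, whatever their ranks and weights. We give a self-contained proof of this theorem in about one page. A single perturbation of the solution shows that the selected groups form the smallest set maximizing a sum of test statistics minus a function of the size of the set. The leave-one-out property needed for gFDR control can be read off from this description. The same inequality gives a finite-sample risk bound, and with it a short proof of their second theorem, that gSLOPE is asymptotically minimax.
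\end{abstract}

\section{Introduction}

Suppose that a response $y\in\mathbb{R}^n$ follows the linear model
\begin{equation}\label{model}
y=X\beta+z,\qquad z\sim\mathcal{N}(0,\sigma^2\mathbf{I}_n),
\end{equation}
where the $n\times p$ matrix $X$ and the noise level $\sigma>0$ are known. SLOPE \cite{SLOPE2,SLOPE} estimates $\beta$ by penalized least squares, with the penalty
\[
J_\lambda(x):=\sum_r\lambda_r|x|_{(r)},\qquad \lambda_1\ge\lambda_2\ge\ldots\ge0,
\]
where $|x|_{(1)}\ge|x|_{(2)}\ge\ldots$ are the ordered magnitudes of the entries of $x$. If the design is orthogonal and the $\lambda_r$ are the critical values of Benjamini and Hochberg (BH, \cite{BH}), then SLOPE controls the false discovery rate \cite{SLOPE2,SLOPE} and is asymptotically minimax over sparse vectors \cite{WE}. Brzyski, Su and Bogdan \cite[Theorems 2.5 and 2.6]{gSLOPE} extended both results to the selection of groups of regressors; see also the later version \cite{gSLOPE2}.

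The FDR proofs in these papers use the leave-one-out scheme familiar from the analysis of BH \cite{BY}. The probabilistic part of the scheme is short. The work lies in showing that, when a given variable is selected, the number of selections is determined by the other variables. In \cite{SLOPE2} this is done by comparing SLOPE with a second SLOPE problem, from which one observation and $\lambda_1$ have been deleted. With unequal group weights the solution need not be ordered like the test statistics, and the comparison becomes longer. In \cite[Appendix C]{gSLOPE} it takes three propositions and a corollary, which locate the support, and then three lemmas, which derive two families of partial-sum inequalities and rule out too few and too many selections in the smaller problem. Kos and Bogdan \cite{KB} characterize the support by such inequalities for any smooth convex loss. For the unweighted problem, Dupuis and Tardivel \cite{DT} give an explicit formula for the solution and use it to compare SLOPE with step-up and step-down procedures.

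In this article we do not sort the statistics and do not introduce a second SLOPE problem. We describe the selected set as the smallest maximizer of a set function. Descriptions of this kind are known in submodular optimization. Bach \cite[Section 4.3 and Proposition 3]{Bach} obtains the support of the proximal operator of a class of norms, which includes $J_\lambda$, by optimizing a set function; see also \cite{CD,Bach2}. Our contribution is to derive the weighted statement, with a useful remainder term, from one application of the triangle inequality, and to observe that it makes the leave-one-out property immediate. This replaces all of \cite[Appendix C]{gSLOPE}. No result of the papers above is used in our proofs.

The remainder term also bounds the estimates of irrelevant groups. In Appendix \ref{app} we use it to prove the minimax theorem, without the estimates for order statistics on which \cite{WE,gSLOPE} rely.

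\section{Group SLOPE}

\subsection{The optimization problem}

Let $I=\{I_1,\ldots,I_m\}$ be a partition of $\{1,\ldots,p\}$ into groups. Write $X_{I_i}$ and $b_{I_i}$ for the columns of $X$ and the entries of $b$ in group $i$. As in \cite{gSLOPE}, the rank $l_i$ of $X_{I_i}$ is assumed positive, and columns within a group may be linearly dependent. The vector of group effects of $b\in\mathbb{R}^p$ is
\[
\XI{b}:=\big(\|X_{I_1}b_{I_1}\|_2,\ldots,\|X_{I_m}b_{I_m}\|_2\big)^{\mathsf T}.
\]
Given $\lambda_1\ge\ldots\ge\lambda_m\ge0$ and positive weights $W=\operatorname{diag}(w_1,\ldots,w_m)$, a gSLOPE estimate is any
\begin{equation}\label{gslope}
\bgs\in\underset{b}{\arg\min}\ \Big\{\frac12\|y-Xb\|_2^2+\sigma J_\lambda\big(W\XI{b}\big)\Big\}.
\end{equation}
By the rearrangement inequality, $J_\lambda(x)$ is the maximum of $\sum_i\lambda_{\pi(i)}|x_i|$ over permutations $\pi$. Hence $J_\lambda$ is convex and satisfies the triangle inequality.

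\subsection{Group FDR}

\begin{definition}
Group $i$ is irrelevant if $X_{I_i}\beta_{I_i}=0$, and selected if $X_{I_i}\bgs_{I_i}\ne0$. Let $Rg$ be the number of selected groups and $Vg$ the number of selected irrelevant groups. The group false discovery rate is
\[
gFDR:=\E\left[\frac{Vg}{\max\{Rg,1\}}\right].
\]
\end{definition}

\subsection{Control of gFDR for orthogonal groups}

We write $\chi_l$ for the length of a standard normal vector in $\mathbb{R}^l$, $F_{\chi_l}$ for its distribution function, and $\one_A$ for the indicator vector of a set $A\subset\{1,\ldots,m\}$.

\begin{theorem}[gFDR control, {\cite[Theorem 2.5]{gSLOPE}}]\label{main}
In model \eqref{model} assume that $X_{I_i}^{\mathsf T}X_{I_j}=0$ for $i\ne j$, and let $m_0$ be the number of irrelevant groups. Fix $q\in(0,1)$ and positive weights $w_1,\ldots,w_m$, and put
\[
\lambda_r:=\max_{j=1,\ldots,m}\ \frac1{w_j}F^{-1}_{\chi_{l_j}}\Big(1-\frac{qr}m\Big),\qquad r=1,\ldots,m.
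\]
Then all solutions of \eqref{gslope} have the same vector $\XI{\bgs}$, and
\[
gFDR\le q\cdot\frac{m_0}m.
\]
\end{theorem}

\begin{proof}
Dividing $y$, $\beta$ and $b$ by $\sigma$, we may assume that $\sigma=1$.

\medskip\noindent\emph{Step 1: one number per group.}
Let $P_i$ be the orthogonal projection onto the column space of $X_{I_i}$, and put $t_i:=\|P_iy\|_2/w_i$. For $u_i=X_{I_i}b_{I_i}$ and $c_i=w_i\|u_i\|_2$, orthogonality and the Cauchy--Schwarz inequality give
\[
\frac12\|y-Xb\|_2^2-\frac12\|y\|_2^2=\sum_i\Big(\frac12\|u_i\|_2^2-\langle P_iy,u_i\rangle\Big)\ge\sum_i\Big(\frac{c_i^2}{2w_i^2}-t_ic_i\Big).
\]
For every $c\in[0,\infty)^m$ equality is attained by pointing each $u_i$ along $P_iy$ (in any direction of the column space if $P_iy=0$). Thus \eqref{gslope} has a solution, and for every solution the vector $c^*=W\XI{\bgs}$ minimizes
\begin{equation}\label{f}
f(c):=\sum_i\Big(\frac{c_i^2}{2w_i^2}-t_ic_i\Big)+J_\lambda(c),\qquad c\in[0,\infty)^m.
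\end{equation}
Since $f$ is strictly convex, $c^*$ is unique. The set of selected groups is $S:=\{i:c_i^*>0\}$.

\medskip\noindent\emph{Step 2: the selected set.}
For $A\subset\{1,\ldots,m\}$ put
\[
\Lambda(A):=\lambda_1+\ldots+\lambda_{|A|}=J_\lambda(\one_A),\qquad G(A):=\sum_{j\in A}t_j-\Lambda(A).
\]
For small $\eps>0$ the vector $c^\eps:=c^*-\eps\one_S+\eps\one_A$ is nonnegative. Subtracting $\eps\one_S$ preserves the order of the entries of $c^*$, so it lowers $J_\lambda$ by exactly $\eps\Lambda(S)$. Adding $\eps\one_A$ then raises $J_\lambda$ by at most $\eps\Lambda(A)$, by the triangle inequality. Expanding the squares in \eqref{f}, we get
\[
0\le f(c^\eps)-f(c^*)\le\eps\Big(G(S)-G(A)-\sum_{j\notin A}\frac{c_j^*}{w_j^2}\Big)+O(\eps^2).
\]
Therefore
\begin{equation}\label{key}
G(S)-G(A)\ \ge\ \sum_{j\notin A}\frac{c_j^*}{w_j^2}\qquad\text{for every }A.
\end{equation}
In particular, $S$ maximizes $G$ and is contained in every other maximizer.

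\medskip\noindent\emph{Step 3: leaving one group out.}
Maximize $G$ over the sets containing $i$, and let $R_i\ge1$ be the smallest size of a maximizer. All these sets share the summand $t_i$, so $R_i$ is a function of $(t_j)_{j\ne i}$ alone. If $i\in S$, then $S$ is one of the competing sets, and $R_i=|S|$ by Step 2. Taking also $A=S\setminus\{i\}$ in \eqref{key}, we obtain
\begin{equation}\label{loo}
i\in S\quad\Longrightarrow\quad |S|=R_i\quad\text{and}\quad t_i-\lambda_{R_i}\ge\frac{c_i^*}{w_i^2}>0.
\end{equation}
The $t_i$ are independent, because the $P_i$ project onto orthogonal subspaces. If group $i$ is irrelevant, then $w_it_i=\|P_iz\|_2\sim\chi_{l_i}$, so $\P(t_i>\lambda_r)\le qr/m$ for all $r$. Using \eqref{loo} and then conditioning on $R_i$, we conclude that
\[
gFDR=\sum_{i\text{ irrelevant}}\E\left[\frac{\one\{i\in S\}}{\max\{|S|,1\}}\right]
\le\sum_{i\text{ irrelevant}}\E\left[\frac{\one\{t_i>\lambda_{R_i}\}}{R_i}\right]\le m_0\cdot\frac qm.\qedhere
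\]
\end{proof}

\begin{remark}\label{det}
Statements \eqref{key} and \eqref{loo} are deterministic. They hold for the minimizer of \eqref{f} with any $t\in[0,\infty)^m$ and any nonnegative, nonincreasing $\lambda$. The final bound needs only that the $t_i$ are independent and that $\P(t_i>\lambda_r)\le qr/m$ for irrelevant $i$. With groups of size one and unit weights, it is the FDR theorem for SLOPE \cite{SLOPE2,SLOPE}.
\end{remark}

We turn to the estimation of the group effects. The second assertion below is \cite[Theorem 2.6]{gSLOPE}. The proof is in Appendix \ref{app}.

\begin{theorem}\label{minimax}
Assume that $X_{I_i}^{\mathsf T}X_{I_j}=0$ for $i\ne j$ and that $l_i\le l$ for all $i$. Fix $q\in(0,1)$, and take $w_i=1$ and $\lambda_r=F_{\chi_l}^{-1}(1-qr/m)$. For $1\le k\le m$, let $\mathcal B_k$ be the set of $\beta$ for which $\XI{\beta}$ has at most $k$ nonzero entries. Then
\begin{equation}\label{risk}
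\sup_{\beta\in\mathcal B_k}\E\big\|\XI{\bgs}-\XI{\beta}\big\|_2^2\le\sigma^2k\Big(\sqrt{2\log\frac{em}{qk}}+2\sqrt l\Big)^2+\sigma^2\frac{ql(k+1)}{(1-q)^2}.
\end{equation}
If $k/m\to0$ and $l$ is fixed, or more generally $l=o(\log(m/k))$, then
\[
\sup_{\beta\in\mathcal B_k}\E\big\|\XI{\bgs}-\XI{\beta}\big\|_2^2\ \sim\ \inf_{\widehat\beta}\sup_{\beta\in\mathcal B_k}\E\big\|\XI{\widehat\beta}-\XI{\beta}\big\|_2^2\ \sim\ 2\sigma^2k\log\frac mk,
\]
where $\widehat\beta$ ranges over measurable estimators and $\sim$ means that the ratio tends to one.
\end{theorem}

\appendix
\section{Risk of gSLOPE}\label{app}

The bound for relevant groups is that of \cite{WE,gSLOPE}, and the lower bound uses the standard independent-blocks prior \cite{J}. We prove both for completeness. The simplification is in the bound for irrelevant groups, which rests on \eqref{loo} and on the two short lemmas at the end of this appendix.

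\begin{proof}[Proof of Theorem \ref{minimax}]
Again let $\sigma=1$. Put $\theta:=\XI{\beta}$ and let $K$ be its support, so that $|K|\le k$. Since the weights equal one, $t_i=\|P_iy\|_2$ and $c^*=\XI{\bgs}$.

\medskip\noindent\emph{Relevant groups.}
Let $v$ agree with $t-c^*$ on $K$ and vanish elsewhere. For $\eps\in(0,1)$ the vector $c^*+\eps v$ is nonnegative, and
\[
0\le f(c^*+\eps v)-f(c^*)\le\eps\big(J_\lambda(v)-\|v\|_2^2\big)+O(\eps^2).
\]
Hence $\|v\|_2^2\le J_\lambda(v)\le L\|v\|_2$, where $L^2:=\lambda_1^2+\ldots+\lambda_k^2$, and so $\|v\|_2\le L$. Gaussian concentration \cite[Theorem 5.6]{BLM} gives $\P(\chi_l>\sqrt l+u)\le e^{-u^2/2}$ for $u\ge0$, whence $\lambda_r\le\sqrt l+\sqrt{2\log(m/(qr))}$. As $k!\ge(k/e)^k$, it follows that
\[
L\le\sqrt{kl}+\sqrt{2k\log\frac{em}{qk}}.
\]
Finally, $|t_i-\theta_i|\le\|P_iz\|_2$ and $\E\|P_iz\|_2^2\le l$. By Minkowski's inequality,
\[
\E\sum_{i\in K}(c_i^*-\theta_i)^2\le\big(L+\sqrt{kl}\big)^2,
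\]
which is at most the first term in \eqref{risk}.

\medskip\noindent\emph{Irrelevant groups.}
For $i\notin K$, the variable $t_i\sim\chi_{l_i}$ is stochastically dominated by $\chi_l$ and is independent of $R_i$. By \eqref{loo}, $c_i^*\le(t_i-\lambda_{R_i})_+$. We condition on $R_i$, apply Lemma \ref{excess} with $\P(\chi_l>\lambda_r)=qr/m$, and then apply Lemma \ref{count}:
\[
\E(c_i^*)^2\le\E(t_i-\lambda_{R_i})_+^2\le\frac{ql}m\,\E R_i\le\frac{ql}m\cdot\frac{k+1}{(1-q)^2}.
\]
Summing over $i\notin K$ completes the proof of \eqref{risk}. In the stated limit, the right side of \eqref{risk} is $(1+o(1))\,2k\log(m/k)$.

\medskip\noindent\emph{Lower bound.}
Form $k$ disjoint blocks of $N:=\lfloor m/k\rfloor$ groups each, and choose a unit vector $e_j$ in the column space of each $X_{I_j}$. Fix $a\in(0,1)$ and put $\tau:=a\sqrt{2\log N}$. Independently in each block, draw one index $H$ uniformly and choose $\beta_{I_H}$ with $X_{I_H}\beta_{I_H}=\tau e_H$. Set all other coefficients to zero. This defines a prior on $\mathcal B_k$.

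Put $\xi_j:=\langle e_j,y\rangle$. Within a block, the posterior probability $\pi_j$ of $\{H=j\}$ is proportional to $e^{\tau\xi_j}$, and the posterior mean of $\theta_j$ is $\tau\pi_j$. The Bayes risk for estimating $\theta$ is therefore at least $k\tau^2\,\E(1-\pi_H)^2$. Given $H$, we have $\xi_H\sim\mathcal N(\tau,1)$. The other $N-1$ variables $\xi_j$ of the block are independent standard normals, so their maximum is $(1+o_P(1))\sqrt{2\log N}$. Since $a<1$,
\[
\pi_H\le\exp\Big(\tau\big(\xi_H-\max_{j\ne H}\xi_j\big)\Big)\longrightarrow0\quad\text{in probability.}
\]
Thus the minimax risk is at least $(1-o(1))\,2a^2k\log(m/k)$. Letting $a\uparrow1$ proves the theorem.
\end{proof}

\begin{lemma}\label{excess}
For $x\ge0$ we have $\E(\chi_l-x)_+^2\le l\,\P(\chi_l>x)$.
\end{lemma}

\begin{proof}
Given $\chi_l>x$, the excess $\chi_l-x$ has density proportional to $(x+u)^{l-1}e^{-xu-u^2/2}$ for $u>0$. Its ratio to the density of $\chi_l$ is proportional to $(1+x/u)^{l-1}e^{-xu}$, which is nonincreasing in $u$. The excess is therefore stochastically dominated by $\chi_l$, and its second moment is at most $\E\chi_l^2=l$.
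\end{proof}

The last lemma bounds the expected number of selections. For the BH procedure under the global null, this quantity was computed exactly by Finner and Roters \cite{FR}.

\begin{lemma}\label{count}
In the setting of Theorem \ref{minimax}, $\E R_i\le(k+1)/(1-q)^2$ for all $\beta\in\mathcal B_k$ and all $i$.
\end{lemma}

\begin{proof}
Let $\mathcal T_s$ be the class of random vectors $t\in[0,\infty)^m$ with independent coordinates, all but at most $s$ of which are stochastically dominated by $\chi_l$. For such $t$ define $S$ and $R_i$ as in the proof of Theorem \ref{main} (see Remark \ref{det}). Let $M_s\le m$ be the supremum of $\E|S|$ over $\mathcal T_s$.

Take $t\in\mathcal T_s$ and replace $t_i$ by the constant $\lambda_1+1$. This leaves $R_i$ unchanged. It also forces $i$ to be selected, since adding $i$ to a set now strictly increases $G$. By \eqref{loo}, $R_i$ is the number of selections for the new vector, which belongs to $\mathcal T_{s+1}$. Hence $\E R_i\le M_{s+1}$.

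Returning to the original $t$, for each dominated coordinate $i$ we have
\[
\P(i\in S)\le\P(t_i>\lambda_{R_i})\le\frac qm\,\E R_i\le\frac qm\,M_{s+1}.
\]
Summing over coordinates gives $M_s\le s+qM_{s+1}$. The sequence $M_s$ is bounded, so iteration yields $M_s\le\sum_{j\ge0}q^j(s+j)$. For $\beta\in\mathcal B_k$ we have $t\in\mathcal T_k$, and therefore
\[
\E R_i\le M_{k+1}\le\frac k{1-q}+\frac1{(1-q)^2}\le\frac{k+1}{(1-q)^2}.\qedhere
\]
\end{proof}

\end{document}
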